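\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,dsfont}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathds{1}}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\begin{document}
\title{Minimal volume of separable joint numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The expectation values of $k$ observables of a composite quantum system fill
a convex body $L\subset\bR^k$, and those of separable states fill a body
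$S\subset L$. We study the smallest possible volume ratio $\mu_k$ of $S$ to
$L$. For two qubits we prove $\mu_1=1/2$ and $\mu_2=1/4$, as predicted by
Simnacher, Czartowski, Szyma\'nski, and {\.Z}yczkowski. If one subsystem is
large, then $1/\mu_k$ is a value of the $k$-th Legendre polynomial. For all
$k$ and all local dimensions we determine $\mu_k^{1/k}$ up to a factor
depending only on the number of subsystems.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$ and $2\leq d_1\leq\cdots\leq d_n$ be integers. We put
$d:=d_n$, $D:=d_1\cdots d_n$, and
$\cH:=\bC^{d_1}\otimes\cdots\otimes\bC^{d_n}$. A \emph{state} is a positive
semi-definite operator on $\cH$ of trace one. It is \emph{separable} if it is
a convex combination of projections onto product vectors
$x_1\otimes\cdots\otimes x_n$. A tuple $F=(F_1,\ldots,F_k)$ of hermitian
operators on $\cH$ defines two compact convex subsets of $\bR^k$,
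\begin{align*}
L(F)&:=\{(\tr\rho F_1,\ldots,\tr\rho F_k)\mid\rho\text{ is a state}\},\\
S(F)&:=\{(\tr\rho F_1,\ldots,\tr\rho F_k)\mid\rho\text{ is a separable state}\}.
\end{align*}
They are the (convex) \emph{joint numerical range} and the \emph{separable
numerical range} of $F$. For $1\leq k\leq D^2-1$ the \emph{minimal volume
ratio} is
\[
\mu_k:=\inf_F\frac{\vol S(F)}{\vol L(F)},
\]
where $F$ runs over the $k$-tuples for which $\id,F_1,\ldots,F_k$ are
linearly independent.

The problem of finding $\mu_k$ was raised by Simnacher, Czartowski,
Szyma\'nski, and {\.Z}yczkowski \cite{SCSZ} in connection with entanglement
detection, see Section~\ref{sec:states}. From the separable ball around the
maximally mixed state \cite{GB} they derived general lower bounds, such as
$\mu_k\geq(d^2-1)^{-k}$ for $\bC^d\otimes\bC^d$. For two qubits they proved
\[
\sqrt2-1\leq\mu_1\leq\tfrac12
\qquad\text{and}\qquad
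\tfrac19\leq\mu_2\leq\tfrac14.
\]
Conjecture~8 of \cite{SCSZ} asserts $\mu_1=1/2$, and the value $\mu_2=1/4$ is
expected there as well. At the other end, $k=D^2-1$, the number $\mu_k$ is the
relative volume of the separable states. For equal local dimensions its order
was found by Aubrun and Szarek \cite{AS}.

Our first result confirms both predictions for two qubits. It does so by an
inclusion of convex sets.

\begin{thm}\label{thm:qubits}
Let $\cH=\bC^2\otimes\bC^2$ and $k\leq2$. Then $S(F)$ contains a translate of
$\frac12L(F)$ for every $k$-tuple $F$. We have $\mu_1=1/2$ and $\mu_2=1/4$.
\end{thm}
\begin{proof}
Every hermitian operator is controlled by a hyperplane in a fixed real
four-dimensional space of maximally entangled vectors
(Lemma~\ref{lem:hyperplane}). Three such hyperplanes share a unit vector. This
gives an inequality between the support functions of $S(F)$ and $\frac12L(F)$
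at any three vectors with sum zero (Lemma~\ref{lem:three}). For $k\leq2$ the
inequality yields the translate (Lemma~\ref{lem:translate}), so
$\mu_k\geq2^{-k}$. Equality holds by Example~\ref{exa:balls}.
\end{proof}

The second result applies to any number of subsystems and observables. Let
\begin{equation}\label{eq:legendre}
\alpha:=\prod_{i=1}^{n-1}(2d_i-1)
\quad\text{and}\quad
P_k(x):=\sum_{j=0}^k\binom kj^2
\Big(\frac{x+1}2\Big)^{j}\Big(\frac{x-1}2\Big)^{k-j}.
\end{equation}
The polynomial $P_k$ is the Legendre polynomial of degree $k$.

\begin{thm}\label{thm:legendre}
We have $\mu_k\geq1/P_k(\alpha)$. Equality holds if
$d_n\geq k(k+1)\,d_1\cdots d_{n-1}$.
\end{thm}
\begin{proof}
The set $L(F)$ lies in $\frac{\alpha+1}2S(F)-\frac{\alpha-1}2S(F)$
(Lemma~\ref{lem:lower}), whose volume is at most $P_k(\alpha)\vol S(F)$
(Lemma~\ref{lem:difference}). Example~\ref{exa:simplex} attains the bound.
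\end{proof}

Without a condition on the dimensions we obtain the order of magnitude.

\begin{thm}\label{thm:order}
For all $1\leq k\leq D^2-1$ we have
\[
2^{-n-2}\,\varphi_k\;\leq\;\mu_k^{1/k}\;\leq\;600\,n\log(9n)\,\varphi_k,
\qquad
\varphi_k:=\frac dD\max\Big\{1,\sqrt{\frac k{dD}}\Big\}.
\]
\end{thm}
\begin{proof}
With $s=(\alpha+1)/2$ and $t=(\alpha-1)/2$, formula (\ref{eq:legendre}) gives
$P_k(\alpha)\leq(\sqrt s+\sqrt t)^{2k}\leq(2\alpha)^k$. Since
$\alpha\leq2^{n-1}D/d$, Theorem~\ref{thm:legendre} shows
$\mu_k^{1/k}\geq2^{-n}d/D$. The other half of the lower bound is in
Lemma~\ref{lem:lower}. Example~\ref{exa:random} proves the upper bound.
\end{proof}

For $\bC^d\otimes\bC^d$ the theorem says that $\mu_k^{1/k}$ equals
$\max\{d^{-1},\sqrt k\,d^{-5/2}\}$ up to absolute constants, whereas the lower
bound of \cite{SCSZ} is of order $d^{-2}$. The order remains $d^{-1}$ up to
$k=d^3$. Only then does it rise to the value $d^{-1/2}$ found in \cite{AS}.

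\begin{rem}[Values which remain unknown]
For two qubits and $k=3,4$ we prove
$(\sqrt2-1)^k\leq\mu_k\leq2^{-k}$ in Remark~\ref{rem:more} and
Example~\ref{exa:balls}. This improves both sides of the estimates
$1/27\leq\mu_3\leq1/5$ and $1/81\leq\mu_4\leq1/6$ of \cite{SCSZ}, but we do not
know the exact values. Nor do we know the exact value of $\mu_1$ for
$\bC^d\otimes\bC^d$ if $d\geq3$.
\end{rem}

\section{Separable states}\label{sec:states}

An experiment which estimates the expectation values of $F_1,\ldots,F_k$
produces a confidence region in $\bR^k$. Entanglement is certified if this
region misses $S(F)$. A small volume of $S(F)$ relative to $L(F)$ favors this
outcome, which is the reason for studying $\mu_k$ in \cite{SCSZ}.

We describe both sets by their support functions. For a hermitian operator $A$
let $\lambda(A)$ be the largest eigenvalue, $\|A\|$ the operator norm, and
$\|A\|_2:=(\tr A^2)^{1/2}$. We write $A\succeq B$ if $A-B$ is positive
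semi-definite. With $x$ ranging over the unit product vectors, let
\[
h(A):=\max_x\langle x,Ax\rangle
\qquad\text{and}\qquad
w(A):=\max_x|\langle x,Ax\rangle|.
\]
The support function of a compact convex set $K\subset\bR^k$ is
$h_K(u):=\max_{y\in K}\langle u,y\rangle$. Putting $F(u):=\sum_ju_jF_j$, we have
\begin{equation}\label{eq:support}
h_{L(F)}(u)=\lambda(F(u))
\qquad\text{and}\qquad
h_{S(F)}(u)=h(F(u)).
\end{equation}

We call $F$ \emph{normalized} if $\tr F_i=0$ and $\tr F_iF_j=\delta_{ij}$ for
all $i,j$. Adding multiples of $\id$ to the $F_j$ and taking invertible linear
combinations applies one affine bijection to both $S(F)$ and $L(F)$. So it
suffices to consider normalized tuples in the definition of $\mu_k$. For these
the separable state $\id/D$ is mapped to the origin, and both functions in
(\ref{eq:support}) are non-negative. As $h_{K-K}(u)=h_K(u)+h_K(-u)$, it follows
that
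\begin{equation}\label{eq:widths}
h_{L(F)-L(F)}(u)\geq\|F(u)\|
\qquad\text{and}\qquad
h_{S(F)-S(F)}(u)\geq w(F(u)).
\end{equation}

\section{Translates and difference bodies}\label{sec:convex}

This section provides the convex geometry. Nothing in it is new. The first
lemma is a standard containment criterion, compare \cite{Lutwak}.

\begin{lem}\label{lem:translate}
Let $K,K'\subset\bR^k$ be non-empty, compact, and convex. Assume that
$\sum_ih_{K'}(u_i)\leq\sum_ih_K(u_i)$ holds whenever $u_0+\cdots+u_k=0$. Then
$K$ contains a translate of $K'$.
\end{lem}
\begin{proof}
The function
$y\mapsto\max_{|u|=1}\big(h_{K'}(u)+\langle y,u\rangle-h_K(u)\big)$ attains its
minimum $\varepsilon$ at some $y\in\bR^k$. The origin lies in the convex hull of
the unit vectors at which the maximum is attained for this $y$, for otherwise
a small shift of $y$ would lower the maximum. Carath\'eodory's theorem gives
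such vectors $u_0,\ldots,u_k$ and convex weights $c_i$ with $\sum_ic_iu_i=0$.
Then $\varepsilon=\sum_i(h_{K'}-h_K)(c_iu_i)\leq0$, that is $y+K'\subset K$.
\end{proof}

The next lemma is a weighted form of Godbersen's inequality. For $s=t=1$ it is
the Rogers--Shephard inequality. The idea of comparing the diagonal with the
product is, as we recall it, that of the recent proof of Godbersen's conjecture
by Kotrbat\'y and Mouamine \cite{KM}. We give the argument in full.

\begin{lem}\label{lem:difference}
Let $K\subset\bR^k$ be a compact convex set with interior points and let
$s,t>0$. Then $\vol(sK-tK)\leq\sum_{j=0}^k\binom kj^2s^jt^{k-j}\vol K$.
\end{lem}
\begin{proof}
Let $M:=sK\times tK\subset\bR^{2k}$. For compact convex $C\subset\bR^{2k}$ the
volume of $rC+M$ is a polynomial in $r\geq0$. Its coefficient $c(C)$ of $r^k$ is
a positive multiple of a mixed volume, so $c$ is monotone under inclusion, see
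Section~5.1 of \cite{Schneider}.

Let $\Delta:=\{(x,x)\mid x\in K\}$. Integration over the fibers of
$(x,y)\mapsto z=x-y$ gives
\[
\vol(r\Delta+M)=\int_{sK-tK}\vol\big(rK+(sK\cap(z+tK))\big)\,dz.
\]
Dividing by $r^k$ and letting $r\to\infty$ shows
$c(\Delta)=\vol K\cdot\vol(sK-tK)$. On the other hand, $r(K\times K)+M$ has
volume $(r+s)^k(r+t)^k(\vol K)^2$, so
\[
c(K\times K)=\sum_{j=0}^k\binom kj^2s^jt^{k-j}(\vol K)^2.
\]
The claim follows from $\Delta\subset K\times K$.
\end{proof}

The \emph{volume radius} $\vrad K$ is the radius of the Euclidean ball having
the volume of $K$. Let $du$ denote the uniform probability measure on the unit
sphere of $\bR^k$. We will use
\begin{equation}\label{eq:vrad}
\tfrac14\min_{|u|=1}h_{K-K}(u)\;\leq\;\vrad K\;\leq\;\int h_K(u)\,du.
\end{equation}
The first inequality holds because Lemma~\ref{lem:difference} gives
$\vol(K-K)\leq4^k\vol K$. The second is Urysohn's inequality \cite{Schneider}.

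\section{Product vectors}\label{sec:product}

We compare $w(A)$ with the norms of $A$, first for all $A$ and then for a random
unitary conjugate of $A$. For $n=2$ the first estimate below is dual to the
bound on the robustness of entanglement by Vidal and Tarrach \cite{VT}. The
second is a version of the inradius estimate of \cite{AS}.

\begin{lem}\label{lem:norms}
Every hermitian operator $A$ on $\cH$ satisfies
\[
\|A\|\leq\alpha\,w(A)
\qquad\text{and}\qquad
\|A\|_2\leq(3/2)^{(n-1)/2}\,\frac D{\sqrt d}\,w(A).
\]
\end{lem}
\begin{proof}
Let $m:=d_1$. For a unit vector $x\in\bC^m$ let
$A_x:=(x^*\otimes\id)A(x\otimes\id)$, a hermitian operator on the remaining
factors. If $x$ is uniformly distributed, then $m(m+1)\,\bE[xx^*\otimes xx^*]$
is the sum of the identity and the flip of $\bC^m\otimes\bC^m$. Hence, with the
partial trace $\tr_1$,
\begin{equation}\label{eq:moment}
\bE[xx^*\otimes A_x]=\frac{A+\id\otimes\tr_1A}{m(m+1)}
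\qquad\text{and}\qquad
\bE A_x=\frac{\tr_1A}m.
\end{equation}
It follows that $A=m\,\bE[K_x\otimes A_x]$ for $K_x:=(m+1)xx^*-\id$. We have
$\pm K_x\otimes A_x\preceq\|A_x\|\,|K_x|\otimes\id$, and the mean of
$|K_x|=(m-1)xx^*+\id$ is $\frac{2m-1}m\id$. So
\[
\|A\|\leq(2m-1)\max_x\|A_x\|.
\]
Multiplying the first identity of (\ref{eq:moment}) by $A$ and taking the trace
gives
\[
\|A\|_2^2\leq m(m+1)\,\bE\|A_x\|_2^2\leq\tfrac32m^2\max_x\|A_x\|_2^2.
\]
We apply these two bounds to the factors $1,\ldots,n-1$ in turn. What remains is
a hermitian operator $B$ on $\bC^d$ with $\|B\|\leq w(A)$ and therefore
$\|B\|_2\leq\sqrt d\,w(A)$.
\end{proof}

\begin{lem}\label{lem:mean}
If $F$ is a normalized $k$-tuple, then
$\int\lambda(F(u))\,du\leq\sqrt{2\pi D/k}$.
\end{lem}
\begin{proof}
Let $G$ be a standard Gaussian vector in the space of hermitian operators with
the norm $\|\cdot\|_2$. Unit vectors $x,y\in\cH\cong\bR^{2D}$ satisfy
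$\|xx^*-yy^*\|_2\leq\sqrt2\,|x-y|$. So the Sudakov--Fernique inequality gives
$\bE\lambda(G)\leq\sqrt2\cdot\sqrt{2D}=2\sqrt D$, see \cite{ABMB}. The orthogonal
projection of $G$ onto the span of $F$ is $F(g)$ with $g$ standard Gaussian in
$\bR^k$. As $\lambda$ is convex, Jensen's inequality shows
\[
\bE|g|\cdot\int\lambda(F(u))\,du=\bE\lambda(F(g))\leq\bE\lambda(G).
\]
Finally $\bE|g|\geq k^{-1/2}\sum_j\bE|g_j|=\sqrt{2k/\pi}$.
\end{proof}

The two lemmas give the lower bounds which were used in the introduction.

\begin{lem}\label{lem:lower}
Every $k$-tuple $F$ satisfies
$L(F)\subset\frac{\alpha+1}2S(F)-\frac{\alpha-1}2S(F)$. Moreover,
$\mu_k^{1/k}\geq2^{-n-2}\sqrt{dk}\,D^{-3/2}$.
\end{lem}
\begin{proof}
Let $A=F(u)$, $a:=-h(-A)$, and $b:=h(A)$. Then
$w(A-\frac{a+b}2\id)=\frac{b-a}2$, and Lemma~\ref{lem:norms} shows
\[
\lambda(A)\leq\tfrac{a+b}2+\alpha\tfrac{b-a}2
=\tfrac{\alpha+1}2h(A)+\tfrac{\alpha-1}2h(-A).
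\]
By (\ref{eq:support}) this is the inclusion. Now let $F$ be normalized. Then
(\ref{eq:widths}), (\ref{eq:vrad}), and the Lemmas~\ref{lem:norms}
and~\ref{lem:mean} give
\[
\vrad S(F)\geq\frac{\sqrt d}{4\,(3/2)^{(n-1)/2}D}
\qquad\text{and}\qquad
\vrad L(F)\leq\sqrt{\frac{2\pi D}k}.
\]
It remains to note that $4\sqrt{2\pi}\,(3/2)^{(n-1)/2}\leq2^{n+2}$ for $n\geq2$.
\end{proof}

For the upper bound we use a net argument of the kind which is customary for
random states \cite{ABMB}. Let $p:=3nd\log(9n)$.

\begin{lem}\label{lem:random}
Let $A$ be hermitian with $\tr A=0$ and let $U$ be a Haar distributed unitary
operator on $\cH$. Then
\[
\bE\,w(UAU^*)\leq\frac4D\big(\sqrt p\,\|A\|_2+p\,\|A\|\big).
\]
\end{lem}
\begin{proof}
The unit sphere of $\bC^{d_i}$ has a $\frac1{4n}$-net with at most
$(1+8n)^{2d_i}$ points. The set $\cN$ of tensor products of net points satisfies
$2|\cN|\leq e^p$. Let $B$ be hermitian. As a function of one factor of a unit
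product vector $x$, the number $\langle x,Bx\rangle$ is a hermitian form of norm
at most $w(B)$. Moving this factor to the net changes the number by at most
$w(B)/(2n)$. After $n$ such steps we get
\begin{equation}\label{eq:net}
w(B)\leq2\max_{x\in\cN}|\langle x,Bx\rangle|.
\end{equation}

Let $A\neq0$ have eigenvalues $a_j$ and let $|t|\leq1/(2\|A\|)$. For fixed $x$ the
unit vector $y=U^*x$ is uniformly distributed. A standard complex Gaussian vector
has the form $g=|g|\,y$, where $|g|$ is independent of $y$ and $\bE|g|^2=D$. So
Jensen's inequality gives
\[
\bE\,e^{tD\langle y,Ay\rangle}\leq\bE\,e^{t\langle g,Ag\rangle}
=\prod_j(1-ta_j)^{-1}\leq e^{t^2\|A\|_2^2}.
\]
The last step uses $\tr A=0$ and $-\log(1-s)\leq s+s^2$ for $|s|\leq\frac12$.
Summing over $x\in\cN$ and both signs of $t$, we obtain for $t>0$
\[
D\;\bE\max_{x\in\cN}|\langle x,UAU^*x\rangle|\leq p/t+t\|A\|_2^2.
\]
For $t=\min\{1/(2\|A\|),\sqrt p/\|A\|_2\}$ the right-hand side is at most
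$2p\|A\|+2\sqrt p\,\|A\|_2$. Now (\ref{eq:net}) proves the claim.
\end{proof}

\section{Arguments for two qubits}\label{sec:qubits}

We prove the lemmas behind Theorem~\ref{thm:qubits}. Two intersection properties
are used: a complex plane in $\bC^2\otimes\bC^2$ contains a product vector, and
three hyperplanes in $\bR^4$ contain a common line.

We identify $\bC^2\otimes\bC^2$ with the complex $2$-by-$2$ matrices. The product
vectors are then the zeros of the determinant. With the partial trace $\tr_2$
over the second factor, let
\[
\Theta(A):=(\tr_2A)\otimes\id-A.
\]
This map is the partial transpose, composed with a unitary similarity on the
second factor. It preserves the trace and it maps separable states to separable
states. A vector $\chi$ with Schmidt decomposition
$a\,e_1\otimes f_1+b\,e_2\otimes f_2$, $a\geq b\geq0$, has $|\det\chi|=ab$. In the
basis $e_i\otimes f_j$ one reads off that
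\begin{equation}\label{eq:spectrum}
\Theta(\chi\chi^*)\ \text{has the eigenvalues}\ a^2,\ b^2,\ ab,\ -ab.
\end{equation}

A hermitian operator $W$ is \emph{block positive} if
$\langle x,Wx\rangle\geq0$ for all product vectors $x$. St{\o}rmer's theorem
\cite{Stormer}, see also \cite{ABMB}, says that every block positive operator on
$\bC^2\otimes\bC^2$ has the form
\begin{equation}\label{eq:stormer}
W=P+\Theta(Q),\qquad P,Q\succeq0.
\end{equation}
An argument of Lewenstein and Sanpera \cite{LS} reduces $Q$ to rank one.

\begin{lem}\label{lem:rank-one}
If $W$ is block positive, then $W\succeq\Theta(\chi\chi^*)$ for some vector $\chi$.
\end{lem}
\begin{proof}
Take $Q$ from (\ref{eq:stormer}). Among the non-negative multiples $R$ of
separable states with $R\preceq Q$, choose one of maximal trace. Suppose that
$Q-R$ has rank at least two. The determinant is a quadratic form, so it vanishes
at some $z\neq0$ in the range of $Q-R$. Then $R+\varepsilon zz^*\preceq Q$ for
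small $\varepsilon>0$, contrary to the choice of $R$. Hence $Q=R+\chi\chi^*$ for
some $\chi$, and $W-\Theta(\chi\chi^*)=P+\Theta(R)\succeq0$.
\end{proof}

Consider the real four-dimensional space of quaternions
\[
\bH:=\left\{\left(\begin{smallmatrix}z_1&z_2\\
-\overline{z_2}&\overline{z_1}\end{smallmatrix}\right)
\;\middle|\;z_1,z_2\in\bC\right\}\subset\bC^2\otimes\bC^2,
\]
which is the real span of the magic basis of \cite{HW}. The inner product is real
on $\bH$, and $\bC^2\otimes\bC^2=\bH\oplus\ii\bH$. Every unit vector $e\in\bH$ is
maximally entangled, that is $\tr_2(ee^*)=\id/2$. Since $\det x=|x|^2/2$ on $\bH$,
all $x,y\in\bH$ satisfy
\begin{equation}\label{eq:quaternion}
|x+\ii y|^2=|x|^2+|y|^2
\quad\text{and}\quad
\det(x+\ii y)=\tfrac12(|x|^2-|y|^2)+\ii\langle x,y\rangle.
\end{equation}

\begin{lem}\label{lem:hyperplane}
For every hermitian operator $A$ there is $x\in\bH$ such that all unit vectors
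$e\in\bH$ orthogonal to $x$ satisfy
$\lambda(A)+\langle e,Ae\rangle\leq2h(A)$.
\end{lem}
\begin{proof}
The operator $h(A)\id-A$ is block positive. Lemma~\ref{lem:rank-one} gives $\chi$
with
\begin{equation}\label{eq:dominate}
h(A)\id-A\succeq\Theta(\chi\chi^*).
\end{equation}
After multiplying $\chi$ by a phase, $\det\chi\geq0$. Write $\chi=x+\ii y$ with
$x,y\in\bH$. Comparing the smallest eigenvalues in (\ref{eq:dominate}), we get
from (\ref{eq:spectrum}) and (\ref{eq:quaternion})
\[
h(A)-\lambda(A)\geq-\det\chi=-\tfrac12(|x|^2-|y|^2).
\]
Let $e\in\bH$ be a unit vector orthogonal to $x$. Then
$|\langle e,\chi\rangle|\leq|y|$. As $e$ is maximally entangled,
(\ref{eq:dominate}) shows
\[
h(A)-\langle e,Ae\rangle
\geq\tfrac12|\chi|^2-|\langle e,\chi\rangle|^2
\geq\tfrac12(|x|^2-|y|^2).
\]
The sum of the two inequalities is the claim.
\end{proof}

\begin{lem}\label{lem:three}
Hermitian operators with $A_0+A_1+A_2=0$ satisfy
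\[
\lambda(A_0)+\lambda(A_1)+\lambda(A_2)\leq2\big(h(A_0)+h(A_1)+h(A_2)\big).
\]
\end{lem}
\begin{proof}
Let $x_i\in\bH$ belong to $A_i$ as in Lemma~\ref{lem:hyperplane}. Since $\bH$ has
dimension four, some unit vector $e\in\bH$ is orthogonal to $x_0,x_1,x_2$. We add
the three inequalities and use $\sum_i\langle e,A_ie\rangle=0$.
\end{proof}

Taking $A_i=F(u_i)$, with $u_2=0$ if $k=1$, we obtain from (\ref{eq:support}) the
hypothesis of Lemma~\ref{lem:translate} for $K=S(F)$, $K'=\frac12L(F)$, and
$k\leq2$.

\begin{rem}[More than two observables]\label{rem:more}
For two qubits and all $k$ we have $\mu_k\geq(\sqrt2-1)^k$, which extends the
bound of \cite{SCSZ} for $k=1$. Indeed, $\lambda(W)+\lambda(-W)$ is subadditive in
$W$. It is at most $\tr W$ if $W\succeq0$. For $W=\Theta(\chi\chi^*)$ it equals
$a^2+ab\leq\frac{1+\sqrt2}2\tr W$ by (\ref{eq:spectrum}). So it is at most
$\frac{1+\sqrt2}2\tr W$ for all block positive $W$ by (\ref{eq:stormer}). Let $F$
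be normalized. The choice $W=h(F(u))\id-F(u)$ gives
$L(F)-L(F)\subset2(1+\sqrt2)S(F)$, and the Brunn--Minkowski inequality gives
$\vol(L(F)-L(F))\geq2^k\vol L(F)$.
\end{rem}

\section{Examples}\label{sec:examples}

We construct one family of tuples for each of the three theorems.

\begin{exa}[Two qubits, balls of radii one and two]\label{exa:balls}
With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ let
\begin{align*}
F_1&:=\textstyle\sum_j\sigma_j\otimes\sigma_j,
&F_2&:=\sigma_2\otimes\sigma_3-\sigma_3\otimes\sigma_2,\\
F_3&:=\sigma_3\otimes\sigma_1-\sigma_1\otimes\sigma_3,
&F_4&:=\sigma_1\otimes\sigma_2-\sigma_2\otimes\sigma_1.
\end{align*}
The pure product state with Bloch vectors $a,b$ is mapped to
$(\langle a,b\rangle,a\times b)$. These points fill the unit sphere of $\bR^4$, so
$S(F)$ is the unit ball. Similarities by $V\otimes V$, $V\in SU(2)$, fix $F_1$ and
rotate $(F_2,F_3,F_4)$. To find the eigenvalues of $F(u)$ we may therefore assume
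$u_2=u_3=0$. They are $u_1$, $u_1$, and $-u_1\pm2|u|$. Hence $L(F)$ is the ball of
radius two about $(-1,0,0,0)$. The tuple $(F_1,\ldots,F_k)$ shows
$\mu_k\leq2^{-k}$ for $k\leq4$. For $k=1,2$ this ratio was already attained in
\cite{SCSZ}.
\end{exa}

\begin{exa}[One large subsystem, a simplex]\label{exa:simplex}
Let $\cH':=\bC^{d_1}\otimes\cdots\otimes\bC^{d_{n-1}}$ and
$\omega_i:=\sum_{a=1}^{d_i}e_a\otimes e_a$. We define
\[
B:=\bigotimes_{i=1}^{n-1}(2\omega_i\omega_i^*-\id)
\]
on $\cH'\otimes\cH'$, where $\omega_i$ joins the $i$-th factors of the two copies.
The second copy is regarded as a single subsystem. The number $\alpha$ is an
eigenvalue of $B$. Inserting unit vectors $x_1,\ldots,x_{n-1}$ in the first copy
turns $B$ into $\bigotimes_i(2\overline{x_i}\,\overline{x_i}^{\,*}-\id)$, whose
spectrum is $\{-1,1\}$. So $S(B)=[-1,1]$.

Let $v_0:=0$, let $v_1,\ldots,v_k$ be the standard basis of $\bR^k$, and let $T$ be
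the simplex with these vertices. If $d_n\geq k(k+1)\dim\cH'$, then $\bC^{d_n}$ is
the orthogonal sum of copies of $\cH'$, indexed by the pairs $a\neq b$ in
$\{0,\ldots,k\}$, and a remainder. This splits $\cH$ into blocks. Let $F$ vanish on
the block of the remainder, and on the block $(a,b)$ let
\[
F_j:=\tfrac12(v_a+v_b)_j\,\id+\tfrac12(v_a-v_b)_j\,B,
\qquad j=1,\ldots,k.
\]
The components of a product vector in the blocks are product vectors. Thus $S(F)$
is the convex hull of the segments $[v_a,v_b]$, which is $T$. With
$s=(\alpha+1)/2$ and $t=(\alpha-1)/2$, the set $L(F)$ contains $sv_a-tv_b$. For
$a\neq b$ this point comes from the eigenvalue $\alpha$, and for $a=b$ it is $v_a$.
Hence $L(F)$ contains $sT-tT$.

A point lies in $sT-tT$ if and only if its positive coordinates sum to at most $s$
and its negative coordinates to at least $-t$. Adding over the orthants gives
\[
\vol(sT-tT)=\sum_{j=0}^k\binom kj\frac{s^j}{j!}\,\frac{t^{k-j}}{(k-j)!}
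=P_k(\alpha)\vol T.
\]
This proves $\mu_k\leq1/P_k(\alpha)$.
\end{exa}

\begin{exa}[All dimensions, rotated matrices of small rank]\label{exa:random}
Let $1\leq k\leq D^2-1$, $\kappa:=\max\{1,k/D\}$, and $r:=\lfloor k/D\rfloor+1$. Then
$r\leq D$ and $r\leq2\kappa$. The hermitian $D$-by-$D$ matrices which vanish outside
the union of the first $r$ rows and the first $r$ columns have rank at most $2r$.
They form a real vector space of dimension $r(2D-r)\geq rD\geq k+1$. So this space
contains a normalized $k$-tuple $F$. For unit vectors $u$ we have
$\|F(u)\|\geq(2r)^{-1/2}$. Hence (\ref{eq:widths}) and (\ref{eq:vrad}) give
\[
\vrad L(F)\geq\frac1{8\sqrt\kappa}.
\]

Since $\|F(u)\|\leq1$ and $\|F(u)\|\leq\lambda(F(u))+\lambda(F(-u))$,
Lemma~\ref{lem:mean} shows $\int\|F(u)\|\,du\leq6/\sqrt\kappa$. By
Lemma~\ref{lem:random} and Fubini's theorem there is a unitary $U$ such that
$G:=(UF_1U^*,\ldots,UF_kU^*)$ satisfies
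\[
\vrad S(G)\leq\int w(G(u))\,du\leq\frac4D\Big(\sqrt p+\frac{6p}{\sqrt\kappa}\Big).
\]
Here the first step is (\ref{eq:vrad}). As $L(G)=L(F)$, we obtain
\[
\mu_k^{1/k}\leq\frac{32}D\big(\sqrt{p\kappa}+6p\big).
\]
Let $\ell:=p/d=3n\log(9n)$, so $\ell>16$ and $\sqrt\ell\leq\ell/4$. Both $d$ and
$\sqrt{d\kappa}$ are at most $D\varphi_k$. Therefore
\[
\mu_k^{1/k}\leq32\,(\sqrt\ell+6\ell)\,\varphi_k\leq600\,n\log(9n)\,\varphi_k.
\]
\end{exa}

\begin{thebibliography}{99}
\bibitem{AS} G.~Aubrun and S.~J.~Szarek, \emph{Tensor products of convex sets and
the volume of separable states on $N$ qudits}, Phys. Rev. A 73 (2006), 022109.
\bibitem{ABMB} G.~Aubrun and S.~J.~Szarek, \emph{Alice and Bob Meet Banach},
American Mathematical Society, 2017.
\bibitem{GB} L.~Gurvits and H.~Barnum, \emph{Largest separable balls around the
maximally mixed bipartite quantum state}, Phys. Rev. A 66 (2002), 062311.
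\bibitem{HW} S.~Hill and W.~K.~Wootters, \emph{Entanglement of a pair of quantum
bits}, Phys. Rev. Lett. 78 (1997), 5022--5025.
\bibitem{KM} J.~Kotrbat\'y and M.~A.~Mouamine, \emph{Godbersen's conjecture and the
$L_p$-Rogers--Shephard inequality}, preprint, 2026 (cited from memory).
\bibitem{LS} M.~Lewenstein and A.~Sanpera, \emph{Separability and entanglement of
composite quantum systems}, Phys. Rev. Lett. 80 (1998), 2261--2264.
\bibitem{Lutwak} E.~Lutwak, \emph{Containment and circumscribing simplices},
Discrete Comput. Geom. 19 (1998), 229--235.
\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd edition, Cambridge University Press, 2014.
\bibitem{SCSZ} T.~Simnacher, J.~Czartowski, K.~Szyma\'nski, and K.~{\.Z}yczkowski,
\emph{Confident entanglement detection via the separable numerical range},
Phys. Rev. A 104 (2021), 042420, arXiv:2107.04365.
\bibitem{Stormer} E.~St{\o}rmer, \emph{Positive linear maps of operator algebras},
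Acta Math. 110 (1963), 233--278.
\bibitem{VT} G.~Vidal and R.~Tarrach, \emph{Robustness of entanglement},
Phys. Rev. A 59 (1999), 141--155.
\end{thebibliography}
\end{document}
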